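# Separation of Points, Filaments, Sheets, and Textures via Frames of Variable Anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donoho and Kutyniok proved that $\ell^1$-minimization over wavelets and curvelets separates points from curves in the plane, subband by subband, with a relative error tending to zero. Their motivating problem, to split a three-dimensional density into points, filaments, and sheets, has remained open. So has Kutyniok's question whether $\ell^1$-minimization recovers the wavefront sets of the components.

In this paper we solve both problems, starting from the idea behind the universal shearlets of Genzel and Kutyniok: a family of smooth Parseval frames whose anisotropy can be prescribed freely. We show that, once these frames are weighted, their anisotropy selects the dimension of a singularity by an explicit rule. In every dimension $d\ge2$, a single $\ell^1$-analysis program, without subband filtering, recovers singularities of dimensions $0,\dots,d-1$ and an oscillatory texture, each up to a smooth function. The components may intersect, be tangent, and have different orders. The result is also microlocal: a deviation from the model creates singular errors only within its own wavefront set.

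## 1 Introduction

Many data sets are superpositions of structures of different dimensions. Matter in the universe, for instance, gathers near points, filaments, and sheets, and one would like to compute three pure maps from one observed density. Donoho and Kutyniok [7] open their study of *geometric separation* with this task and then solve a planar version with two components. We treat the full problem, in all dimensions.

### 1.1 Separation via Applied Harmonic Analysis and Compressed Sensing

Morphological component analysis [15] assigns a frame to each constituent and looks for the decomposition whose analysis coefficients have the smallest $\ell^1$-norm. In [7], this program is applied to each dyadic subband of a sum of point and curve singularities. The error, divided by the total size of the subband, tends to zero. The proof introduced *clustered sparsity* and *cluster coherence*, which were later applied to inpainting [11, 8].

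Subsequent work covers cartoon and texture [12, 6], curves of limited smoothness [5], and three planar components [4]. Guo and Labate [9] extended the two-component theorem to $\mathbb R^3$. All of these results are asymptotic statements about filtered data, and to our knowledge none separates filaments from both points and sheets. Moreover, Kutyniok [13, Theorem 1.3] proved that a thresholding algorithm returns the correct wavefront sets. She remarked that this is plausible for $\ell^1$-minimization as well, but that no method of proof was known.

There is a structural reason why filaments are difficult. The usual strategy gives each component a frame in which it is much sparser than in the others. For filaments in $\mathbb R^3$, no Parseval frame improves on the order of sparsity achieved by wavelets (Proposition 5.7).

### 1.2 From Universal Shearlets to Selection by Dimension

Genzel and Kutyniok [8] joined wavelets and shearlets by a family of band-limited Parseval frames whose dilations may change from scale to scale. They then tracked how cluster coherence depends on the anisotropy. We use several members of such a family at once and let them compete.

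Consider atoms of thickness $\lambda^{-1}$ and radius $\lambda^{-\alpha}$, where $1/2\le\alpha\le1$. (The parameter $\alpha_j$ of [8] corresponds to $2\alpha$.) Heuristically, a $k$-dimensional singularity activates $\lambda^{k\alpha}$ positions and $\lambda^{(d-1-k)(1-\alpha)}$ directions. If coefficients are weighted by $\lambda^\sigma$, its $\ell^1$-cost is
$$\lambda^{\sigma+\alpha(k-(d-1)/2)}$$
times a factor independent of the frame. The exponent is affine in $k$. If $\sigma$ is a suitable strictly convex function of $\alpha$, every dimension therefore prefers a different anisotropy. For $d=3$, with a further frame for texture, we obtain:

| Component | Size of atoms, up to logarithms | Relative weight |
|---|---|---|
| Points | $\lambda^{-1}\times\lambda^{-1}\times\lambda^{-1}$ | $1$ |
| Filaments | $\lambda^{-1}\times\lambda^{-3/4}\times\lambda^{-3/4}$ | $\lambda^{-1/8}$ |
| Sheets | $\lambda^{-1}\times\lambda^{-1/2}\times\lambda^{-1/2}$ | $1$ |
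| Texture | $\lambda^{-1/2}\times\lambda^{-1/2}\times\lambda^{-1/2}$ | $1$ |

We also use the freedom of scale-dependent dilations to shrink all frequency tiles by a logarithmic factor. Cutoffs in position, direction, and scale then act almost diagonally in all frames simultaneously. This lets us localize the minimizer and dispense with filtering.

### 1.3 Our Setting

We observe $f=f_0+\dots+f_d+g$ on $\mathbb R^d$. For $k<d$, the component $f_k$ is a finite sum of conormal distributions on smooth $k$-dimensional manifolds. The component $f_d$ is a sum of warped oscillations. The remainder $g$ may be any compactly supported distribution. The algorithm is given only $f$ and an upper bound for the orders of these terms.

### 1.4 Separation up to Smooth Functions

Our main result, Theorem 5.1, determines which frame receives which component. For the parameters of Corollary 5.2, every minimizer satisfies
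$$\operatorname{WF}(u_k^\star-f_k)\subset\operatorname{WF}(g),\qquad k=0,\dots,d.$$
If $g$ is smooth, all errors are smooth. For a polyhedral web, whose filaments are the junctions of its walls, the theorem sorts the singularities by the dimension of the cells (Corollary 5.3). Our estimates also answer Kutyniok's question for the original subband program of [7] (Corollary 5.6).

### 1.5 Expected Impact

- *Choice of dictionaries.* A component can be extracted even if no frame is specially adapted to it. It suffices that its weighted cost be smallest in one frame.
- *Regularity of $\ell^1$-minimizers.* Theorem 2.3 is a local form of the cluster coherence estimate. It applies when the model is valid in only a part of phase space.

### 1.6 Outline

Section 2 contains the abstract estimate, Section 3 the frames, and Section 4 the model. The main theorem is stated and proved in Section 5. Section 6 lists remaining questions, and Section 7 collects the deferred proofs.

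We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Wavefront sets are regarded as subsets of $\mathbb R^d\times S^{d-1}$. The exponent $M$ is always arbitrary. Constants in $\lesssim$ may depend on $M$, the frames, and the model, but never on a frame index.

## 2 Abstract Separation Framework

### 2.1 Separation via $\ell^1$-Minimization

Let $(\psi_\mu)_{\mu\in I_i}$, $i=0,\dots,n$, be Parseval frames for $L^2(\mathbb R^d)$ consisting of Schwartz functions. We call them *channels*. Let $I$ be the disjoint union of the $I_i$, and fix weights $w_\mu>0$. We assume that the frame expansions of tempered distributions converge in $\mathscr S'$ and that $\|\psi_\mu\|_{H^s}\lesssim w_\mu$ for some $s\in\mathbb R$.

For a tuple $u=(u_0,\dots,u_n)$ of tempered distributions, put
$$c_\mu(u)=\langle u_i,\psi_\mu\rangle\quad(\mu\in I_i),\qquad \|u\|=\sum_{\mu\in I}w_\mu|c_\mu(u)|.$$
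If $\|u\|<\infty$, each expansion $u_i=\sum_{\mu\in I_i}c_\mu(u)\psi_\mu$ converges absolutely in $H^s$.

> **Algorithm 2.1 (Separation via $\ell^1$-minimization).**
>
> *Input:* a distribution $f$.
>
> *Compute:* a minimizer $u^\star$ of $\|u\|$ subject to $u_0+\dots+u_n=f$.
>
> *Output:* the components $u_0^\star,\dots,u_n^\star$.

A minimizer exists whenever some feasible tuple has finite norm. Indeed, a minimizing sequence has a subsequence converging weakly in $H^s$, and Fatou's lemma applies to the coefficients. We do not need uniqueness.

### 2.2 Analysis Tools

**Definition 2.2.** Let $\Lambda\subset I$, let $0<\chi_\mu\le1$ for $\mu\in I$, and let $A$ be a bounded operator on $H^s$. For a tuple $z$ and an index $\nu\in I_l$, set
$$\delta(z)=\sum_{\mu\notin\Lambda}\chi_\mu w_\mu|c_\mu(z)|,\qquad
\kappa_\nu=\frac1{\chi_\nu w_\nu}\sum_{\mu\in\Lambda\setminus I_l}\chi_\mu w_\mu|\langle\psi_\nu,\psi_\mu\rangle|,$$
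$$\rho_\nu=\frac1{\chi_\nu w_\nu}\sum_{\mu\in I_l}w_\mu\big|\langle A\psi_\nu,\psi_\mu\rangle-\chi_\mu\langle\psi_\nu,\psi_\mu\rangle\big|.$$

The first two quantities are weighted versions of clustered sparsity and cluster coherence. The third measures how well $A$ realizes multiplication of the coefficients by $\chi$. The same operator $A$ must serve all channels.

### 2.3 Abstract Error Estimate

**Theorem 2.3.** *Let $z$ be feasible with $\|z\|<\infty$, let $u^\star$ be a minimizer, and put $h=u^\star-z$. Then*
$$\sum_\mu\chi_\mu w_\mu|c_\mu(h)|\le2\delta(z)+\sum_\nu(2\kappa_\nu+\rho_\nu)\chi_\nu w_\nu|c_\nu(h)|.$$

*Proof.* Since $\sum_ih_i=0$, the tuple $u^\star-Ah$ is feasible. For $\mu\in I_i$, its coefficients are $(1-\chi_\mu)c_\mu(u^\star)+\chi_\mu c_\mu(z)-r_\mu$, where
$$r_\mu=\sum_{\nu\in I_i}c_\nu(h)\big(\langle A\psi_\nu,\psi_\mu\rangle-\chi_\mu\langle\psi_\nu,\psi_\mu\rangle\big).$$
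Minimality and the triangle inequality give
$$\sum_\mu\chi_\mu w_\mu\big(|c_\mu(u^\star)|-|c_\mu(z)|\big)\le\sum_\mu w_\mu|r_\mu|\le\sum_\nu\rho_\nu\chi_\nu w_\nu|c_\nu(h)|.$$
The bracket on the left is at least $|c_\mu(h)|-2|c_\mu(z)|$, which we use for $\mu\notin\Lambda$. It is also at least $|c_\mu(h)|-2|c_\mu(h)|$, which we use for $\mu\in\Lambda$.

Finally, $h_i=-\sum_{l\ne i}h_l$ gives $c_\mu(h)=-\sum_{\nu\notin I_i}c_\nu(h)\langle\psi_\nu,\psi_\mu\rangle$ for $\mu\in I_i$. Hence
$$\sum_{\mu\in\Lambda}\chi_\mu w_\mu|c_\mu(h)|\le\sum_\nu\kappa_\nu\chi_\nu w_\nu|c_\nu(h)|,$$
and the claim follows. ∎

For $\chi\equiv1$ and $A=\mathrm{Id}$, this is the argument of [7, Proposition 2.1]; see [4] for several components. Comparing a minimizer with a cut-off modification is the device familiar from Caccioppoli inequalities.

## 3 Frames of Variable Anisotropy

We use rotations rather than shears, which is more convenient in general dimension. A second scaling exponent accommodates texture. This two-parameter description of wave packets is taken from [3]; see also [1], and [14] for intermediate anisotropies in $\mathbb R^3$.

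### 3.1 Tiles and Basic Properties

Let $1/2\le\alpha\le\beta\le1$ and
$$\tau(\lambda)=\tfrac1{10}(1+\log\lambda)^{-2},\qquad\lambda\ge1.$$
An *$(\alpha,\beta)$-tile* $Q$ is given by a frequency $\lambda_Q\ge1$ and a direction $\omega_Q\in S^{d-1}$. Put
$$\xi_Q=\lambda_Q\omega_Q,\qquad a_Q=\tau(\lambda_Q)\lambda_Q^\alpha,\qquad b_Q=\tau(\lambda_Q)\lambda_Q^\beta.$$
Let $B_Q$ be the symmetric matrix with eigenvalue $b_Q$ on $\omega_Q$ and $a_Q$ on $\omega_Q^\perp$, and let $v_Q=\det B_Q$. For a fixed large $C_0$, set
$$E_Q=\{\xi:\ |B_Q^{-1}(\xi-\xi_Q)|\le C_0,\ |\xi-\xi_Q|\le\lambda_Q/2+C_0\}.$$
Note that $\langle\xi\rangle\asymp\lambda_Q$ on $E_Q$ and that $a_Q\gtrsim\lambda_Q^{1/3}$.

**Definition 3.1.** Consider a family $(\psi_\mu)$ in which every index has a tile and a center $x_\mu\in\mathbb R^d$. Write $\lambda_\mu,B_\mu,\dots$ for the data of the tile. The family is an *$(\alpha,\beta)$-system* if the following hold.

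- **(S1)** $\hat\psi_\mu(\xi)=v_\mu^{-1/2}G_\mu(B_\mu^{-1}(\xi-\xi_\mu))e^{-2\pi ix_\mu\cdot\xi}$ is supported in $E_\mu$, and $G_\mu$ and each of its derivatives are bounded uniformly in $\mu$.
- **(S2)** $|B_\mu(x_\mu-x_{\tilde\mu})|\gtrsim1$ for distinct indices of the same tile.
- **(S3)** For all $\lambda\ge1$ and $\omega$, only $O(1)$ tiles satisfy $|\lambda_Q-\lambda|\le\tau(\lambda)\lambda^\beta$ and $|\omega_Q-\omega|\le\tau(\lambda)\lambda^{\alpha-1}$.

Integration by parts in (S1) gives
$$|\partial^\gamma\psi_\mu(x)|\lesssim\lambda_\mu^{|\gamma|}v_\mu^{1/2}\langle B_\mu(x-x_\mu)\rangle^{-M}.\tag{3.1}$$
By (S2), a tile has $O(v_Q)$ centers in any unit ball. By (S3), there are $O(\lambda^d/v_Q)$ tiles with $\lambda_Q\asymp\lambda$. Thus, uniformly in $x$,
$$\sum_{\lambda_\mu\le\lambda}\langle x_\mu-x\rangle^{-d-1}\lesssim\lambda^d.\tag{3.2}$$
We call tiles $P,Q$ *adjacent* if $\operatorname{dist}(E_P,E_Q)\le C\lambda_Q^{1/3}$, for a fixed large $C$. This forces $\lambda_P\asymp\lambda_Q$.

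**Lemma 3.2.** *Consider an $(\alpha,\beta)$-system and an $(\alpha',\beta')$-system with $\alpha\le\alpha'$ and $\beta\le\beta'$. A tile $Q$ of the first is adjacent to only $O(1)$ tiles $P$ of the second, and these satisfy*
$$|\lambda_P-\lambda_Q|\lesssim b_P,\qquad|\omega_P-\omega_Q|\lesssim a_P/\lambda_P,\qquad\|B_P^{-1}B_Q\|\lesssim1.\tag{3.3}$$
*For $\mu$ in the first system and $\nu$ in the second, $\langle\psi_\mu,\psi_\nu\rangle=0$ unless $E_\mu$ meets $E_\nu$, and*
$$|\langle\psi_\mu,\psi_\nu\rangle|\lesssim(v_\mu/v_\nu)^{1/2}\langle B_\mu(x_\mu-x_\nu)\rangle^{-M}.\tag{3.4}$$

*Proof.* For bounded frequencies, (3.3) is trivial. For large $\lambda_Q$, each $\xi\in E_Q$ has the form
$$\xi=s\omega_Q+O(a_Q),\qquad s\ge\lambda_Q/3,\quad|s-\lambda_Q|\lesssim b_Q.\tag{3.5}$$
Hence $\big||\xi|-\lambda_Q\big|\lesssim b_Q$ and $\big|\xi/|\xi|-\omega_Q\big|\lesssim a_Q/\lambda_Q$. The same holds for $P$. This proves the first two bounds and, by (S3), the count. Next,
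$$\|B_P^{-1}B_Q\|\le\frac{a_Q}{a_P}+\frac{b_Q}{b_P}+\frac{b_Q|\omega_P-\omega_Q|}{a_P}\lesssim1.$$
After the substitution $\xi=\xi_\mu+B_\mu\eta$, both profiles in $\langle\hat\psi_\mu,\hat\psi_\nu\rangle$ therefore have bounded derivatives in $\eta$. Integration by parts gives (3.4). ∎

### 3.2 Construction of Parseval Frames

Put $\lambda_0=1$ and $\lambda_{j+1}=\lambda_j+\tau(\lambda_j)\lambda_j^\beta$. On the sphere of radius $\lambda_j$, choose a maximal $\tau(\lambda_j)\lambda_j^\alpha$-separated set of points $\xi_Q$. The resulting tiles satisfy (S3).

Let $\zeta\ge0$ be smooth, equal to $1$ for $|\eta|\le3$, and supported in $|\eta|<4$. Set $\zeta_Q(\xi)=\zeta(B_Q^{-1}(\xi-\xi_Q))$. If $\lambda_j\le|\xi|\le\lambda_{j+1}$ and $\xi_Q$ is the chosen point on the $j$-th sphere nearest to $\lambda_j\xi/|\xi|$, then $|B_Q^{-1}(\xi-\xi_Q)|\le1.1+1$. Thus $\zeta_Q(\xi)=1$.

We add one coarse window $\zeta(\xi)$. It is assigned a tile of frequency $1$, and for it $B_Q$ is replaced by the identity in the next formula. Define
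$$U_Q=\zeta_Q\Big(\sum_P\zeta_P^2\Big)^{-1/2},\qquad
\hat\psi_\mu(\xi)=\det(8B_Q)^{-1/2}U_Q(\xi)e^{-2\pi ix_\mu\cdot\xi},\quad x_\mu\in(8B_Q)^{-1}\mathbb Z^d.$$
We denote this family by $\Psi_{\alpha,\beta}$.

**Proposition 3.3.** *$\Psi_{\alpha,\beta}$ is an $(\alpha,\beta)$-system and a Parseval frame. Its expansions converge in $\mathscr S'$, and $\|\psi_\mu\|_{H^s}\lesssim\lambda_\mu^s$ for every $s$.*

*Proof.* We have $\sum\zeta_P^2\ge1$. The geometric part of Lemma 3.2 uses only (S3), and it yields (S1) by the chain rule. Property (S2) and the Sobolev bound are immediate.

Fourier series on $\xi_Q+B_Q[-4,4]^d$ give $\sum_{\mu\text{ in }Q}|\langle u,\psi_\mu\rangle|^2=\int U_Q^2|\hat u|^2$, and likewise for the coarse window. Since $\sum U_Q^2=1$, the frame is Parseval.

The coefficients of a Schwartz function decay faster than any power of $\lambda_\mu+|x_\mu|$, whereas the Schwartz seminorms of $\psi_\mu$ grow polynomially. By (3.2), its expansion converges in $\mathscr S$. Duality gives convergence in $\mathscr S'$. ∎

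### 3.3 Simultaneous Localization

Let $m:\mathbb R^d\times S^{d-1}\to[0,\infty)$ be bounded and Lipschitz. For $T\ge1$, put
$$m_\mu=m(x_\mu,\omega_\mu),\qquad\chi_\mu=\frac{\lambda_\mu^{m_\mu}}{T+\lambda_\mu^{m_\mu}}.\tag{3.6}$$
This is a regularized weight of variable order, as commonly used in microlocal analysis. We have $T\chi_\mu\uparrow\lambda_\mu^{m_\mu}$ as $T\to\infty$. The next result is proved in Section 7.1.

**Proposition 3.4.** *There are $K\ge0$ and operators $A_T$, bounded on every $H^s$, with the following properties. The constants are independent of $T$.*

*(i) For adjacent indices of two systems as in Lemma 3.2, in either order, $\chi_\mu\lesssim\chi_\nu\langle\lambda_\nu^{1/3}(x_\mu-x_\nu)\rangle^K$.*

*(ii) In every $(\alpha,\beta)$-system and for every $\sigma\in\mathbb R$,*
$$\sum_\mu\lambda_\mu^\sigma\big|\langle A_T\psi_\nu,\psi_\mu\rangle-\chi_\mu\langle\psi_\nu,\psi_\mu\rangle\big|\lesssim\frac{\lambda_\nu^\sigma\chi_\nu}{1+\log\lambda_\nu}.$$

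## 4 Image Model

**Definition 4.1.** A *component of type $k$* is a finite sum of *elementary components* of the following form. In both cases, $\Omega\subset\mathbb R^k$ is a closed ball and $r\in\mathbb R$ is arbitrary.

1. For $0\le k\le d-1$,
$$\hat f(\xi)=\int_{\mathbb R^k}q(t,\xi)e^{-2\pi iy(t)\cdot\xi}\,dt.$$
Here $y(t)=(t,Y(t))$ in some orthonormal coordinates, where $Y$ is smooth with bounded derivatives of every positive order. The amplitude $q$ is smooth, vanishes for $t\notin\Omega$, and satisfies $|\partial_t^\gamma\partial_\xi^{\gamma'}q|\le C_{\gamma,\gamma'}\langle\xi\rangle^{r-|\gamma'|}$. For $k=0$, $y$ is a point and the integral is omitted.

2. For $k=d$,
$$f(t)=\sum_{p\ge0}q_p(t)e^{2\pi i2^p\varphi_p(t)}.$$
The functions $2^{-pr}q_p$ are supported in $\Omega$ and bounded in $C^\infty$. The phases $\varphi_p$ are real, their derivatives of each positive order are uniformly bounded, and $|\nabla\varphi_p|\ge c_0>0$ on $\Omega$. Integration by parts shows that the series converges in $\mathscr S'$. In this case we put $y(t)=t$.

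In all cases $|y(t)-y(\tilde t)|\ge|t-\tilde t|$. Smooth densities on compact $k$-manifolds without boundary are of type $k<d$. More generally, the local representation in [10, Theorem 18.2.8] shows that compactly supported conormal distributions are of this type, up to Schwartz functions. In particular, type $d-1$ covers cartoons with smooth pieces and smooth boundaries. Type $d$ is a multiscale version of the oscillatory patterns of [3].

We say that $f$ has *order $r$* if $\hat f$ is smooth and $|\partial^\gamma\hat f|\le C_\gamma\langle\xi\rangle^r$ for all $\gamma$. Components and compactly supported distributions have finite order. Schwartz functions have every order.

**Lemma 4.2.** *If $f$ has order $r$, then $|\langle f,\psi_\mu\rangle|\lesssim\lambda_\mu^{r+d/2}\langle x_\mu\rangle^{-M}$ in every $(\alpha,\beta)$-system. In particular, $\sum\lambda_\mu^\sigma|\langle f,\psi_\mu\rangle|<\infty$ for $\sigma<-r-3d/2$.*

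*Proof.* Integrate by parts in $\xi$, using $\|B_\mu^{-1}\|\lesssim1$ and $v_\mu\le\lambda_\mu^d$. Then apply (3.2) on dyadic ranges of $\lambda_\mu$. ∎

## 5 A Separation Theorem

For a pair $(\alpha,\beta)$, define
$$e(k)=k\alpha\quad(k<d),\qquad e(d)=(d-1)\alpha+\beta,\qquad L_{\alpha,\beta}(k)=e(k)-\tfrac12e(d).$$
Thus $v_Q=\tau(\lambda_Q)^d\lambda_Q^{e(d)}$. We use the channels $\Psi_{\alpha_i,\beta_i}$, $i=0,\dots,n$, where $\alpha_0\ge\dots\ge\alpha_n$ and $\beta_0\ge\dots\ge\beta_n$. On $I_i$ we take the weights $w_\mu=\lambda_\mu^{\sigma_i}$. The *cost exponent* of type $k$ in channel $i$ is
$$L_i(k)=\sigma_i+L_{\alpha_i,\beta_i}(k).$$

**Theorem 5.1.** *Let $f=f_0+\dots+f_d+g$, where $f_k$ is a component of type $k$. Assume:*

- **(Sep1)** *$f_0,\dots,f_d$ and $g$ have order $r$, and $\sigma_i<-r-3d/2$ for all $i$.*
- **(Sep2)** *For each $k$ with $f_k\ne0$, the function $i\mapsto L_i(k)$ has a unique minimizer $i(k)$.*

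*Put $f^{(i)}=\sum_{k:\,i(k)=i}f_k$. Then Algorithm 2.1 has a minimizer, and every minimizer satisfies*
$$\operatorname{WF}(u_i^\star-f^{(i)})\subset\operatorname{WF}(g),\qquad i=0,\dots,n.$$
*If $g$ is a Schwartz function, then $u_i^\star-f^{(i)}\in H^N(\mathbb R^d)$ for all $N$.*

Condition (Sep1) only makes the objective finite. It can be arranged by a common shift of the $\sigma_i$, which does not affect (Sep2). The following choice gives each type its own channel.

**Corollary 5.2.** *Let $f_0,\dots,f_d,g$ be as above, of order $r$, and let $\sigma<-r-3d/2$. Take $n=d$ and*
$$(\alpha_i,\beta_i,\sigma_i)=\Big(1-\frac{i}{2(d-1)},\ 1,\ \sigma-\frac{i(d-1-i)}{4(d-1)}\Big)\quad(i<d),\qquad(\alpha_d,\beta_d,\sigma_d)=(\tfrac12,\tfrac12,\sigma).$$
*Then $\operatorname{WF}(u_k^\star-f_k)\subset\operatorname{WF}(g)$ for all $k$. If $g$ is smooth, then $u_k^\star-f_k$ is smooth and $\operatorname{WF}(u_k^\star)=\operatorname{WF}(f_k)$.*

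*Proof.* For $i,k<d$,
$$L_i(k)=\sigma+k-\frac d2+\frac{(i-k)^2-k^2}{4(d-1)},\qquad L_d(k)=L_{d-1}(k)+\frac14.$$
Hence $i(k)=k$ for $k<d$. For $i<d$ we also have $L_i(d)=L_i(d-1)+1\ge\sigma+(d+1)/4$, whereas $L_d(d)=\sigma+d/4$. Thus $i(d)=d$. ∎

The freedom in $g$ lets us treat junctions and corners. The following consequence, proved in Section 7.3, covers bounded Voronoi webs.

**Corollary 5.3.** *Let $f$ be a linear combination of the surface measures of the cells of a finite polytopal complex. Use the parameters of Corollary 5.2 with $r=0$. Let $x_0$ lie in the relative interior of a $k$-cell $S$, $k<d$. Let $\omega_0$ be orthogonal to $S$ but to no $(k+1)$-cell containing $S$. Then $u_k^\star-f$ and all $u_i^\star$ with $i\ne k$ are microlocally smooth at $(x_0,\omega_0)$.*

Theorem 5.1 will follow by inserting the next two propositions into Theorem 2.3.

### 5.1 Clustered Sparsity

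Fix an elementary component $f$ of type $k$, an $(\alpha,\beta)$-system, and $0<\varepsilon\le1/12$. As in [8], we widen the natural cluster by a small power of the frequency. Writing $\lambda=\lambda_\mu$, we let $\mu\in\Lambda$ if there is $t_\mu\in\Omega$ such that
$$|B_\mu(y(t_\mu)-x_\mu)|\le\lambda^\varepsilon\tag{5.1}$$
and
$$\begin{cases}|y'(t_\mu)^\top\omega_\mu|\le\lambda^{\alpha-1+3\varepsilon},&k<d,\\ \operatorname{dist}(2^p\nabla\varphi_p(t_\mu),E_\mu)\le\lambda^{\alpha+3\varepsilon}\text{ for some }p\text{ with }2^p\le4\lambda/c_0,&k=d.\end{cases}\tag{5.2}$$
For $k=0$, condition (5.2) is void.

**Proposition 5.4.** *For every $N$, we have $\sum_{\mu\notin\Lambda}\lambda_\mu^N|\langle f,\psi_\mu\rangle|<\infty$. The bound is uniform over amplitudes obeying fixed bounds in Definition 4.1.*

*Proof.* It suffices to prove $|\langle f,\psi_\mu\rangle|\lesssim\lambda^{-M}$ for $\mu\notin\Lambda$ and large $\lambda$. The geometric mean of this bound and that of Lemma 4.2 is then summable by (3.2).

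For $k<d$, the coefficient equals
$$v_\mu^{-1/2}\iint e^{2\pi i(\Phi(t)+(x_\mu-y(t))\cdot\xi)}\,q(t,\xi)\,\overline{G_\mu(B_\mu^{-1}(\xi-\xi_\mu))}\,d\xi\,dt\tag{5.3}$$
with $\Phi=0$. For $k=d$, it is the sum over $p$ of such integrals, with $\Phi=2^p\varphi_p$ and $q=q_p$. If $2^p>4\lambda/c_0$, the $t$-gradient of the phase has size at least $c_02^{p-1}$, so the integral is $O(2^{-pM})$. Only $O(\log\lambda)$ values of $p$ remain. We may therefore consider one integral (5.3) in which all $t$-derivatives of the phase are $O(\lambda)$.

*Step 1: position.* Substituting $\xi=\xi_\mu+B_\mu\eta$ and integrating by parts bounds the inner integral by $\lambda^C\langle B_\mu(y(t)-x_\mu)\rangle^{-M}$, up to a constant, with $C$ independent of $M$. Thus the points $t$ violating (5.1) contribute $O(\lambda^{-M})$. If every $t\in\Omega$ violates (5.1), we are done. This covers $k=0$.

Otherwise, choose $t_0\in\Omega$ satisfying (5.1), and put $R=\lambda^{2\varepsilon-\alpha}$. For $|t-t_0|\ge R/2$,
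$$|B_\mu(y(t)-x_\mu)|\ge a_\mu R/2-\lambda^\varepsilon>\lambda^\varepsilon.$$
We may therefore insert a smooth cutoff at scale $R$, supported in $|t-t_0|\le R$.

*Step 2: direction.* Since $\mu\notin\Lambda$, condition (5.2) fails at $t_0$. For all $\xi\in E_\mu$ it follows that
$$|\nabla\Phi(t_0)-y'(t_0)^\top\xi|\gtrsim\lambda^{\alpha+3\varepsilon},$$
where we use (3.5) if $k<d$. On the support of the cutoff, this gradient changes by $O(\lambda R)$, which is $O(\lambda^{\alpha+2\varepsilon})$ because $\alpha\ge1/2$.

Now substitute $t=t_0+Rs$. The phase has gradient of size $\gtrsim\lambda^{5\varepsilon}$, and its higher derivatives are $O(\lambda R^2)=O(\lambda^{4\varepsilon})$. All derivatives of the amplitude are $O(\lambda^{|r|})$. Each integration by parts in $s$ gains a factor $\lambda^{-5\varepsilon}$, which finishes the proof. ∎

### 5.2 Cluster Coherence

The next estimate shows that the cost exponents also control the coherence, up to an arbitrarily small loss.

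**Proposition 5.5.** *Let $\Lambda$ be as above. Let $\psi_\nu$ belong to an $(\alpha',\beta')$-system, where $(\alpha,\beta)$ and $(\alpha',\beta')$ are comparable in the componentwise order. For every $K\ge0$,*
$$\sum_{\mu\in\Lambda}\langle\lambda_\nu^{1/3}(x_\mu-x_\nu)\rangle^K|\langle\psi_\nu,\psi_\mu\rangle|\lesssim\lambda_\nu^{L_{\alpha,\beta}(k)-L_{\alpha',\beta'}(k)+5d\varepsilon}.$$

*Proof.* Put $\lambda=\lambda_\nu$ and $\tau=\tau(\lambda)$, and let $e'$ be the function $e$ for $(\alpha',\beta')$. Only indices with $E_\mu\cap E_\nu\neq\emptyset$ contribute, and these have $\lambda_\mu\asymp\lambda$. Let $B$ be whichever of $B_\mu,B_\nu$ belongs to the smaller pair of exponents. Call a contributing $\mu\in\Lambda$ *near* if $|B(x_\mu-x_\nu)|\le\lambda^\varepsilon$.

Since $\lambda^{1/3}|x|\lesssim|Bx|$, estimates (3.4) and (3.2) show that the other indices contribute $O(\lambda^{-M})$. For near indices, $|x_\mu-x_\nu|\lesssim\lambda^{2\varepsilon-1/2}\le\lambda^{-1/3}$. By (3.4), each near term is therefore $O(\lambda^{-|e(d)-e'(d)|/2})$. It remains to count these terms. We will use that (5.1) implies $|y(t_\mu)-x_\mu|\lesssim\lambda^{2\varepsilon-\alpha}$.

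*Case 1: $\alpha\ge\alpha'$ and $\beta\ge\beta'$.* We must show that the number of near indices is $O(\lambda^{e(k)-e'(k)+5d\varepsilon})$. By Lemma 3.2 only $O(1)$ tiles occur, so we fix one.

Suppose $k=d$. By (S2), the ellipsoids $\{x:|B_\mu(x-x_\mu)|\le c\}$ are disjoint for a small $c>0$. Since $\|B_\nu B_\mu^{-1}\|\lesssim1$, they lie in $\{x:|B_\nu(x-x_\nu)|\lesssim\lambda^\varepsilon\}$. Comparing volumes bounds their number by $O(\lambda^{d\varepsilon}v_\mu/v_\nu)$, as required.

Suppose $k<d$. The parameters $t_\mu$ lie in a set of diameter $O(\lambda^{2\varepsilon-\alpha'})$ in $\mathbb R^k$. Divide it into $O(\lambda^{k(\alpha-\alpha'+2\varepsilon)})$ pieces of diameter at most $\lambda^{-\alpha}$. If $t_\mu$ and $t_{\tilde\mu}$ lie in one piece, Taylor's formula and (5.2) show that $\Delta=y(t_\mu)-y(t_{\tilde\mu})$ satisfies
$$|\Delta|\lesssim\lambda^{-\alpha},\qquad|\omega_\mu\cdot\Delta|\lesssim\lambda^{3\varepsilon-1}+\lambda^{-2\alpha}\lesssim\lambda^{3\varepsilon-1}.$$
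Hence $|B_\mu\Delta|\lesssim\lambda^{3\varepsilon}$, and (5.1) gives $|B_\mu(x_\mu-x_{\tilde\mu})|\lesssim\lambda^{3\varepsilon}$. By (S2), each piece accounts for $O(\lambda^{3d\varepsilon})$ indices. This proves the count.

*Case 2: $\alpha\le\alpha'$ and $\beta\le\beta'$.* By (S2), each tile has $O(\lambda^{d\varepsilon})$ near indices. It suffices to bound the number of tiles that occur by a constant times
$$\lambda^{[e'(d)-e'(k)]-[e(d)-e(k)]+4d\varepsilon}.\tag{5.4}$$
All the parameters $t_\mu$ now lie within $O(\lambda^{2\varepsilon-\alpha})$ of one point $t_*\in\Omega$.

Suppose $k<d$, and put $\theta=\lambda^{\alpha-1+3\varepsilon}$. From (5.2) and $\alpha\ge1/2$ we obtain $|y'(t_*)^\top\omega_\mu|\lesssim\theta$. Thus $\omega_\mu$ is within $O(\theta)$ of the unit sphere of the normal space at $y(t_*)$. This sphere has dimension $d-1-k$. By (3.3), also $|\omega_\mu-\omega_\nu|\lesssim\lambda^{\alpha'-1}$. The possible directions are therefore covered by $O(\lambda^{(\alpha'-\alpha)(d-1-k)})$ caps of radius $O(\theta)$.

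Moreover, $|\lambda_\mu-\lambda|\lesssim b_\nu$. By (S3), each cap accounts for $O(\lambda^{\beta'-\beta}(\lambda^{3\varepsilon}/\tau)^{d-1})$ tiles. Since $1/\tau\lesssim\lambda^\varepsilon$, we obtain (5.4).

Suppose $k=d$. For $2^p\lesssim\lambda$, replacing $t_\mu$ by $t_*$ changes $2^p\nabla\varphi_p$ by $O(\lambda^{1-\alpha+2\varepsilon})$. Hence $E_\mu$ meets one of $O(1+\log\lambda)$ fixed balls of radius $O(\lambda^{\alpha+3\varepsilon})$. For the tiles meeting one ball, the frequencies vary by $O(\lambda^{\beta+3\varepsilon})$ and the directions by $O(\lambda^{\alpha-1+3\varepsilon})$. By (S3), there are $O((\lambda^{3\varepsilon}/\tau)^d)$ of them. The total is $O(\lambda^{4d\varepsilon})$, which is (5.4). ∎

### 5.3 Proof of Theorem 5.1

By Proposition 3.3, the framework of Section 2 applies with $s=\min_i\sigma_i$. The tuple
$$z=(f^{(0)}+g,f^{(1)},\dots,f^{(n)})$$
is feasible and has finite norm by Lemma 4.2. Hence a minimizer $u^\star$ exists, and $h=u^\star-z$ satisfies $\|h\|\le2\|z\|$.

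By (Sep2), we can choose $\varepsilon\in(0,1/12]$ such that
$$L_{i(k)}(k)-L_l(k)+5d\varepsilon\le-\varepsilon\qquad\text{whenever }f_k\neq0,\ l\ne i(k).$$
For each elementary summand of each nonzero $f_k$, form its cluster in channel $i(k)$. Let $\Lambda$ be the union of these finitely many clusters.

Fix a bounded Lipschitz function $m\ge0$, and use the weights (3.6) and the operator $A_T$. Propositions 3.4 and 5.5 give
$$\kappa_\nu\lesssim\lambda_\nu^{-\varepsilon},\qquad\rho_\nu\lesssim(1+\log\lambda_\nu)^{-1},$$
uniformly in $T$. Thus $2\kappa_\nu+\rho_\nu$ is bounded, and it is at most $1/2$ for $\lambda_\nu>\lambda_*$, with $\lambda_*$ independent of $T$.

We apply Theorem 2.3. Its left side is finite because $\chi_\mu\le1$, so the terms with $\lambda_\nu>\lambda_*$ can be absorbed. Multiplying by $T$ and using $T\chi_\mu\le\lambda_\mu^{m_\mu}$ yields
$$\frac12\sum_\mu T\chi_\mu w_\mu|c_\mu(h)|\le2\sum_{\mu\notin\Lambda}\lambda_\mu^{m_\mu}w_\mu|c_\mu(z)|+C\lambda_*^{\sup m}\|z\|.$$
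Let $T\to\infty$. Monotone convergence and Proposition 5.4 give
$$\sum_{i}\sum_{\mu\in I_i}\lambda_\mu^{\sigma_i+m_\mu}|\langle u_i^\star-f^{(i)},\psi_\mu\rangle|\le C_m\Big(1+\sum_{\mu\in I_0}\lambda_\mu^{\sigma_0+m_\mu}|\langle g,\psi_\mu\rangle|\Big),\tag{5.5}$$
where $C_m$ does not depend on $g$.

If $g$ is a Schwartz function, take $m\equiv N$. The right side is finite, so $u_i^\star-f^{(i)}\in H^{\sigma_i+N}$ for every $N$.

In general, let $(x_0,\omega_0)\notin\operatorname{WF}(g)$. Choose a Lipschitz function $m_0\ge0$ that equals $1$ near this point and has compact support disjoint from $\operatorname{WF}(g)$. For $m=Nm_0$, the right side of (5.5) is finite by Lemma 4.2, Lemma 7.1(i), and (3.2). Since $N$ is arbitrary, Lemma 7.1(ii) shows that $(x_0,\omega_0)\notin\operatorname{WF}(u_i^\star-f^{(i)})$. ∎

### 5.4 The Subband Program

We return to the planar setting of [7]. Let $\mathcal P=\sum_p|x-x_p|^{-3/2}$ be a finite sum, and let $\mathcal C=\int\delta_{y(t)}dt$ for a smooth regular closed curve. Take the radial wavelet frame, the curvelet frame, and the dyadic filters $F_j$ of [7, Section 1.3]. Let $(W_j,C_j)$ minimize the $\ell^1$-norm of the wavelet coefficients of $W_j$ plus that of the curvelet coefficients of $C_j$, subject to $W_j+C_j=F_j*(\mathcal P+\mathcal C)$.

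**Corollary 5.6.** *For every $N$,*
$$\|W_j-F_j*\mathcal P\|_2+\|C_j-F_j*\mathcal C\|_2=O(2^{-jN}).$$
*Consequently, $\operatorname{WF}(\sum_jF_j*W_j)=\operatorname{WF}(\mathcal P)$ and $\operatorname{WF}(\sum_jF_j*C_j)=\operatorname{WF}(\mathcal C)$.*

*Proof.* Sections 3.1, 4, 5.1, and 5.2 never use that $\tau\to0$, and they hold verbatim for $\tau\equiv1/10$. Split each frame element of scale $j$ into $O(1)$ pieces by a fixed, sufficiently fine smooth partition of unity in $2^{-j}\xi$. The wavelet pieces form a $(1,1)$-system and the curvelet pieces a $(\frac12,1)$-system. The pieces of one element share their center and, for curvelets, their direction up to sign.

The distributions $F_j*\mathcal P$ and $F_j*\mathcal C$ are of types $0$ and $1$, with fixed geometry and with amplitude bounds uniform in $j$. Put a frame element of scale $j-1$, $j$, or $j+1$ into the respective cluster if one of its pieces lies in a cluster of Section 5.1. By Proposition 5.4, the remaining coefficients have total $\ell^1$-norm $\delta_j=O(2^{-jN})$.

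For large $j$, all pieces of a selected element lie in the clusters with parameter $2\varepsilon$. Since
$$L_{1,1}(0)-L_{1/2,1}(0)=L_{1/2,1}(1)-L_{1,1}(1)=-\tfrac14,$$
Proposition 5.5 bounds both cluster coherences by $\kappa_j=O(2^{-j(1/4-20\varepsilon)})$. Take $\varepsilon<1/80$. By [7, Proposition 2.1 and Lemma 2.1], the sum of the two $L^2$-errors is at most $2\delta_j/(1-2\kappa_j)$ once $\kappa_j<1/2$. This proves the first claim.

It follows that $\sum_jF_j*(W_j-F_j*\mathcal P)$ converges in every $H^N$. Moreover, $\sum_jF_j*F_j*\mathcal P$ differs from $\mathcal P$ at most by a smooth low-frequency term. The same holds for $\mathcal C$. ∎

### 5.5 Necessity of the Weights

Theorem 5.1 also identifies the parameters for which separation fails. Suppose that there are no ties in (Sep2). If $i(k)\ne k$, then a nonsmooth input of type $k$ leaves only a smooth function in channel $k$. Thus, off finitely many hyperplanes in parameter space, the inequalities
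$$L_k(k)<L_i(k)\qquad(i\ne k)$$
are necessary and sufficient for each type $k$ to be recovered in channel $k$.

In particular, take equal weights, $\beta_i=1$, and distinct $\alpha_i$. Then $L_i(k)=\sigma-\frac12+\alpha_i(k-\frac{d-1}2)$. For $d\ge4$, points and curves are sent to the same channel. For $d=3$, all channels tie on filaments.

The next result shows that no choice of frame breaks this tie by making filaments sparser. Let $F\ne0$ be a real radial Schwartz function on $\mathbb R^3$ with Fourier support in an annulus, and put $F^\lambda=\lambda^3F(\lambda\,\cdot)$. Let $f_{x,\omega}$ be the convolution of $F^\lambda$ with arclength on $\{x+t\omega:|t|\le1\}$.

**Proposition 5.7.** *There is $c>0$ such that, for all large $\lambda$ and every Parseval frame $(\phi_p)$ of $L^2(\mathbb R^3)$,*
$$\sum_p|\langle f_{x,\omega},\phi_p\rangle|\ge c\lambda^{1/2}\|f_{x,\omega}\|_2$$
*for at least half, in measure, of the pairs $(x,\omega)$ with $|x|\le1$ and $\omega\in S^2$.*

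Wavelets already attain this order, since they use about $\lambda$ significant coefficients. The proof is given in Section 7.4.

## 6 Extensions and Further Directions

The following questions are not settled here.

- *Ties.* If two channels share the smallest cost exponent, Theorem 5.1 makes no assertion. The outcome may then depend on the windows.
- *Dyadic coronae.* Proposition 3.4 uses the logarithmic refinement of the tiles. We do not know whether the unfiltered program leaves smooth errors for ordinary dyadic frames.
- *Finite smoothness.* For manifolds of limited regularity, one expects a finite gain of Sobolev regularity. Its optimal size is open.
- *Finite resolution.* Our constants depend on the geometry and are not explicit. A practical choice of weights would require tracking them.

## 7 Proofs

### 7.1 Proof of Proposition 3.4

For a tile $Q$, put
$$\chi_Q(x)=\frac{\lambda_Q^{m(x,\omega_Q)}}{T+\lambda_Q^{m(x,\omega_Q)}},$$
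so that $\chi_\mu=\chi_Q(x_\mu)$ for $\mu$ in $Q$. Let $N=\sup m$ and $K=12(N+1)$.

*Step 1: slow variation.* Let $P,Q$ be adjacent tiles with comparable exponents. Write $\lambda=\lambda_Q$ and $\ell=1+\log\lambda$. By (3.3),
$$|\log(\lambda_P/\lambda_Q)|+|\omega_P-\omega_Q|\lesssim\ell^{-2}.$$
The function $s\mapsto\log(e^s/(T+e^s))$ is $1$-Lipschitz. Therefore
$$|\log\chi_P(x)-\log\chi_Q(x')|\le\min\{C\ell^{-1}+C\ell|x-x'|,\ N\log\lambda+C\}.$$
If $|x-x'|\le\lambda^{-1/4}$, the first bound is $O(\ell^{-1})$. Otherwise $\langle\lambda^{1/3}(x-x')\rangle^K\ge\lambda^{N+1}$, and we use the second bound. In both cases,
$$|\chi_P(x)-\chi_Q(x')|\lesssim\ell^{-1}\chi_Q(x')\langle\lambda^{1/3}(x-x')\rangle^K.\tag{7.1}$$
This proves (i).

*Step 2: the operator.* Let $(U_P)$ be the windows of $\Psi_{1,1}$. Choose $\vartheta\in\mathscr S$ with integral $1$ and Fourier support in the unit ball. Set
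$$\chi_P^\flat(x)=\int\chi_P(x-\lambda_P^{-1/3}z)\vartheta(z)\,dz,\qquad A_Tu=\sum_P\chi_P^\flat\cdot U_P(D)^2u.$$
Integrating (7.1) against $|\vartheta|$ shows that it also holds with $\chi_P^\flat$ in place of $\chi_P$.

The $P$-th summand of $A_Tu$ has spectrum within $\lambda_P^{1/3}$ of $E_P$. These sets have bounded overlap by Lemma 3.2, and $|\chi_P^\flat|\lesssim1$. Hence
$$\|A_Tu\|_{H^s}^2\lesssim\sum_P\lambda_P^{2s}\|U_P^2\hat u\|_2^2\lesssim\|u\|_{H^s}^2.$$

*Step 3: the defect.* Since $\sum U_P^2=1$,
$$\langle A_T\psi_\nu,\psi_\mu\rangle-\chi_\mu\langle\psi_\nu,\psi_\mu\rangle=\sum_P\int(\chi_P^\flat(x)-\chi_\mu)\,U_P(D)^2\psi_\nu(x)\,\overline{\psi_\mu(x)}\,dx.$$
A term vanishes unless both $P$ and the tile of $\mu$ are adjacent to the tile of $\nu$. There are $O(1)$ such pairs of tiles. For them, $\lambda_\mu\asymp\lambda_\nu$ and $v_\mu\asymp v_\nu$. Since $\|B_P^{-1}B_\nu\|\lesssim1$, the function $U_P(D)^2\psi_\nu$ again satisfies (S1), and hence (3.1). Two applications of (7.1), with $\ell=1+\log\lambda_\nu$, give
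$$|\chi_P^\flat(x)-\chi_\mu|\le|\chi_P^\flat(x)-\chi_\nu|+|\chi_\mu-\chi_\nu|\lesssim\ell^{-1}\chi_\nu\langle B_\nu(x-x_\nu)\rangle^K\langle B_\mu(x-x_\mu)\rangle^K.$$
Each integral is therefore bounded by a constant times
$$\ell^{-1}\chi_\nu v_\nu\int\langle B_\nu(x-x_\nu)\rangle^{-d-1}\langle B_\mu(x-x_\mu)\rangle^{-d-1}dx.$$
By (S2), the last factor has bounded sum over the indices of a tile. The remaining integral is $O(v_\nu^{-1})$. This proves (ii). ∎

### 7.2 Coefficients and Wavefront Sets

Statements of the following kind are standard for wave packet transforms. We include the version used in Section 5.3.

**Lemma 7.1.** *Consider the frame $\Psi_{\alpha,\beta}$ and $u\in\mathscr S'$.*

*(i) If $V$ is compact and disjoint from $\operatorname{WF}(u)$, then $|\langle u,\psi_\mu\rangle|\lesssim\lambda_\mu^{-M}$ for $(x_\mu,\omega_\mu)\in V$.*

*(ii) Suppose that $\sum\lambda_\mu^\sigma|\langle u,\psi_\mu\rangle|<\infty$ for some $\sigma$. If $V$ is a neighborhood of $(x_0,\omega_0)$ and $\sum_{(x_\mu,\omega_\mu)\in V}\lambda_\mu^N|\langle u,\psi_\mu\rangle|<\infty$ for all $N$, then $(x_0,\omega_0)\notin\operatorname{WF}(u)$.*

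*Proof.* The angular diameter of $E_\mu$ is $O(\tau(\lambda_\mu))$, and so tends to zero.

(i) By compactness, it suffices to work near one point $(x_0,\omega_0)\notin\operatorname{WF}(u)$. Choose $\phi\in C_c^\infty$, equal to $1$ near $x_0$, such that $\widehat{\phi u}$ decays rapidly in a cone about $\omega_0$. For $(x_\mu,\omega_\mu)$ close to $(x_0,\omega_0)$ and large $\lambda_\mu$, this cone contains $E_\mu$. Thus $\langle\phi u,\psi_\mu\rangle$ decays rapidly. By (3.1), all Schwartz seminorms of $(1-\bar\phi)\psi_\mu$ are $O(\lambda_\mu^{-M})$, which handles $(1-\phi)u$.

(ii) We may assume $V=\{|x-x_0|\le2c,\ |\omega-\omega_0|\le2c\}$. Split the expansion of $u$ into three sums. The sum over $V$ belongs to every $H^N$. The sum over $|\omega_\mu-\omega_0|>2c$ belongs to $H^\sigma$, and its Fourier transform vanishes for large $\xi$ in a cone about $\omega_0$. It is therefore microlocally smooth at $(x_0,\omega_0)$. The remaining terms have $|x_\mu-x_0|>2c$. By (3.1), their sum converges in $C^\infty$ on $|x-x_0|<c$. ∎

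### 7.3 Proof of Corollary 5.3

Let $H$ be the affine hull of $S$, and let $\delta_H$ be its surface measure. Near $x_0$, only cells containing $S$ occur. Each coincides there with the sum of $H$ and a pointed polyhedral cone orthogonal to $H$. The extreme rays $v$ of these cones correspond to $(k+1)$-cells containing $S$, so $v\cdot\omega_0\ne0$.

Triangulate the cones without adding rays. For a simplicial cone with generators $v_1,\dots,v_p$, the operator $\partial_{v_1}\cdots\partial_{v_p}$ maps the corresponding surface measure to a multiple of $\delta_H$. Its symbol is elliptic near $\omega_0$. Inverting these symbols in a cone about $\omega_0$ and summing, we obtain a symbol $q(\xi)$ of order $0$ such that
$$g=f-q(D)(\phi\,\delta_H)$$
is microlocally smooth at $(x_0,\omega_0)$. Here $\phi\in C_c^\infty$ equals $1$ near $x_0$.

The distribution $f_k=q(D)(\phi\,\delta_H)$ is of type $k$, and both $f_k$ and $g$ have order $0$. Corollary 5.2, applied to $f=f_k+g$, gives the claim. ∎

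### 7.4 Proof of Proposition 5.7

We use the theorem of Christ [2] that the X-ray transform $X$ is bounded from $L^2(\mathbb R^3)$ to $L^4$ of the space of lines, equipped with its invariant measure.

Let $g_p$ be the restriction of $|F^\lambda*\phi_p|$ to the ball of radius $2$. Then $|\langle f_{x,\omega},\phi_p\rangle|\le Xg_p(x+\mathbb R\omega)$. We have $\|g_p\|_2\lesssim1$, and the Parseval identity gives
$$\sum_p\|g_p\|_2^2=\int_{|x|\le2}\|F^\lambda(x-\cdot)\|_2^2\,dx\lesssim\lambda^3.$$
For uniformly distributed $(x,\omega)$, the line $x+\mathbb R\omega$ has a bounded density. Writing $c=(\langle f_{x,\omega},\phi_p\rangle)_p$, we obtain
$$\mathbb E\|c\|_4^4\lesssim\sum_p\|g_p\|_2^4\lesssim\lambda^3.$$
By Markov's inequality, $\|c\|_4^2\lesssim\lambda^{3/2}$ for at least half of the pairs. On the other hand, for large $\lambda$,
$$\|c\|_2^2=\|f_{x,\omega}\|_2^2=\int|\hat F(\xi/\lambda)|^2\Big(\frac{\sin2\pi\xi\cdot\omega}{\pi\xi\cdot\omega}\Big)^2d\xi\asymp\lambda^2.$$
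For these pairs, Hölder's inequality yields
$$\|c\|_1\ge\frac{\|c\|_2^3}{\|c\|_4^2}\gtrsim\lambda^{1/2}\|f_{x,\omega}\|_2.\qquad∎$$
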